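\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\D}{\mathbf D}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lev}{lev}

\title[The Hilali conjecture up to dimension thirty]{Lower bounds for the cohomology of elliptic spaces\\ and the Hilali conjecture up to dimension thirty}
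\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilali conjecture predicts that the rational cohomology of a simply connected rationally elliptic space is at least as large as its rational homotopy. We prove two lower bounds for the total Betti number of such a space, working in the derived category of its minimal model. The first involves the rank of the Hurewicz map, and the second applies to total spaces of fibrations.

We deduce the conjecture when the even rational homotopy has dimension at most four, when at least half as many spherical classes as even homotopy generators occur below the middle dimension, and when the formal dimension is at most thirty. The previous bound on the formal dimension was twenty. We do not prove the conjecture in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}
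A simply connected space $X$ is \emph{elliptic} if both $\pi_*(X)\otimes\Q$ and $H^*(X;\Q)$ are finite dimensional. In 1990 Hilali \cite{Hi} conjectured that every such space satisfies
\begin{equation}\label{eq:hilali}
\dim \pi_*(X)\otimes\Q\;\le\;\dim H^*(X;\Q).
\end{equation}
He proved this for pure spaces. It was later proved for hyperelliptic spaces by Fern\'andez de Bobadilla, Fres\'an, Mu\~noz and Murillo \cite{BFMM}, and for two-stage spaces by Amann \cite{Am}. In these three classes all even generators of the minimal model are cocycles. Without hypotheses on the model, the conjecture was checked up to formal dimension $16$ by Nakamura and Yamaguchi \cite{NY}, and up to formal dimension $20$, with computer assistance, by Cattalani and Milivojevi\'c \cite{CM}. Further cases are listed in \cite{Yo}.

Let $n$ and $q$ be the dimensions of the odd and the even rational homotopy of $X$. Let $h$ be its total Betti number, $N$ its formal dimension, and $e$ its rational Lusternik--Schnirelmann category. The conjecture reads $h\ge n+q$. Classically one has $h\ge e+1\ge n+1$, because building $X$ takes at least $e+1$ steps and each step uses at least one cell. We look for the missing $q-1$ cells by finding steps that use more than one. This does not settle the conjecture, but it proves it for several classes in which even generators need not be cocycles.

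\subsection{Two lower bounds}
Write $s$ for the total rank of the rational Hurewicz map of $X$ in degrees less than $N/2$.

\begin{thm}[Theorem \ref{thm:duality}]\label{A}
Every elliptic space satisfies $h\ge e+2s-1$.
\end{thm}

Call a simply connected space $Y$ with finite dimensional rational homotopy \emph{anisotropic} if the Whitehead square $[\alpha,\alpha]$ is nonzero for every nonzero $\alpha\in\pi_{\mathrm{even}}(Y)\otimes\C$. Examples are products of spheres and spaces whose rational homotopy is all in odd degrees.

\begin{thm}[Theorem \ref{thm:fibration}]\label{B}
Let $F\to X\to Y$ be a fibration of simply connected spaces which is surjective on rational homotopy. Suppose that $X$ is elliptic, and that $Y$ is anisotropic and not rationally contractible. Then
\[
h(X)\ge e(F)+2n(Y).
\]
If $e(F)\ge2$, then $h(X)\ge e(F)+2n(Y)+s(X)-1$.
\end{thm}

Both proofs use the ghost lemma of Kelly \cite{Ke}, with levels in the spirit of \cite{ABIM}, and the description of category by word length due to F\'elix and Halperin \cite{FH}. The factor $2$ in Theorem \ref{B} comes from an idea of Allday and Puppe \cite{AP}, who used it for torus actions: over a domain, a free module of rank one cannot sit between two nonzero differentials. Related bounds were found by Dixmier \cite{Di} for nilpotent Lie algebras and by Lupton \cite{Lu} for differentials of homogeneous word length.

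\subsection{Application to the Hilali conjecture}

\begin{thm}[Theorems \ref{thm:criteria} and \ref{thm:thirty}]\label{C}
An elliptic space $X$ satisfies \eqref{eq:hilali} in each of the following cases.
\begin{enumerate}
\item $q\le 2s$.
\item $q\le s+n(Y)$ for some fibration as in Theorem \ref{B}.
\item $q\le4$.
\item $X$ is rationally $(r-1)$-connected for some $r\ge2$, and $N<9r$.
\item $N\le30$.
\end{enumerate}
\end{thm}

Cases (1) and (3) together contain the pure, hyperelliptic and two-stage cases (Remark \ref{rem:known}). The proof of (5) is by hand.

\subsection{Structure of the paper}
Section \ref{sec:classical} collects the facts about elliptic algebras that we quote. Section \ref{sec:modules} develops the required homological algebra. The two lower bounds are proved in Section \ref{sec:bounds} and applied in Section \ref{sec:hilali}. One case of the dimension count is deferred to Appendix \ref{app}.

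\subsection*{Conventions and notations}
We extend scalars to $\C$, which changes none of the invariants above. A \emph{minimal algebra} is a free graded commutative cochain algebra $A=(\Lambda V,d)$ with $V=V^{\ge2}$ finite dimensional and $dV\subset\m^2$, where $\m=\Lambda^{\ge1}V$. The quadratic part of $d$ is denoted by $d_2$. The derived category of dg $A$-modules is $\D(A)$. For a module $M$ we put $M[j]^i=M^{i+j}$ and $h(M)=\dim H(M)$. All our statements are trivial for a point, so the algebra $A$ under study has $V\neq0$.

\section{Classical theory: elliptic minimal algebras}\label{sec:classical}

\subsection{Numerical invariants}
Let $x_1,\dots,x_q$ and $y_1,\dots,y_n$ be homogeneous bases of $V^{\mathrm{even}}$ and $V^{\mathrm{odd}}$, each listed in nonincreasing order of degree. Put $p=n-q$ and $v_i=\dim V^i$. Let $f_j\in\C[x_1,\dots,x_q]$ be the \emph{pure part} of $dy_j$, obtained by setting the odd generators equal to zero. The algebra $A$ is \emph{elliptic} if $h=h(A)$ is finite.

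\begin{fact}[{Halperin \cite{Ha}; see \cite[\S32 and \S38]{FHT}}]\label{fact:elliptic}
The algebra $A$ is elliptic if and only if the origin is the only common zero of $f_1,\dots,f_n$. In that case $p\ge0$, and $H(A)$ satisfies Poincar\'e duality in dimension
\[
N=\sum_j|y_j|-\sum_i(|x_i|-1).
\]
If $p=0$, then $h=\prod_j(|y_j|+1)/\prod_i|x_i|$. If $p>0$, then the Euler characteristic of $H(A)$ is zero, so $h$ is even.
\end{fact}

Assume that $A$ is elliptic. At least $i$ of the $f_j$ remain nonzero after setting $x_{i+1}=\dots=x_q=0$. Therefore $|y_i|\ge2|x_i|-1$ for $i\le q$, as observed in \cite{FrH}. For $p=0$ this gives $h\ge2^q\ge n+q$. In general it gives
\begin{equation}\label{eq:N1}
N\ge\sum_i|x_i|+\sum_{j>q}|y_j|\ge\sum_i|x_i|+3p.
\end{equation}
The generators $y_i$ matched with even generators of degree at least $4$ have degree at least $7$, so also
\begin{equation}\label{eq:N2}
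N\ge\sum_{|x_i|\ge4}|x_i|-v_2+3v_3+5v_5.
\end{equation}
Finally, by Krull's height theorem,
\begin{equation}\label{eq:krull}
p\ge k-\eta\quad\text{if $k$ of the $f_j$ lie in a homogeneous ideal of height at most $\eta$.}
\end{equation}

Let $\Sigma^i$ be the image of $H^i(A)\to V^i$. Its dimension $s_i$ is the rank of the Hurewicz map in degree $i$, so $s=\sum_{i<N/2}s_i$. There is the Whitehead exact sequence
\begin{equation}\label{eq:whitehead}
0\to\Sigma^i\to V^i\xrightarrow{\,d\,}H^{i+1}(\Lambda V^{<i})\to H^{i+1}(A)\to\Sigma^{i+1}\to0.
\end{equation}

A \emph{base} of $A$ is a subalgebra $B=\Lambda V'$, where $V'\subset V$ and $dV'\subset\Lambda V'$ for some choice of the generating space $V$. Its \emph{fibre} is the minimal algebra $F=\C\otimes_BA$. Fibrations that are surjective on rational homotopy are modelled in this way. By Fact \ref{fact:elliptic}, $F$ is elliptic whenever $A$ is.

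\subsection{The homotopy Lie algebra}
Let $L$ be the homotopy Lie algebra of $A$, whose bracket is dual to $d_2$. The graded algebra $\Ext_A(\C,\C)$ is the enveloping algebra $UL$; see \cite{AH}. In particular
\begin{equation}\label{eq:ext}
\Ext^0_A(\C,\C)=\C,\qquad \Ext^j_A(\C,\C)=0\quad\text{for }j>0.
\end{equation}

\begin{definition}
A minimal algebra is \emph{anisotropic} if $[\xi,\xi]\ne0$ for every nonzero $\xi\in L_{\mathrm{odd}}$.
\end{definition}

This says that the quadratic parts of the $f_j$ have no common zero except the origin. By Fact \ref{fact:elliptic}, it is equivalent to the ellipticity of $(\Lambda V,d_2)$. It also follows that $A$ is anisotropic if some base and its fibre are.

\begin{fact}[Aubry--Lemaire \cite{AL}]\label{fact:domain}
If $A$ is anisotropic, then $UL$ has no zero divisors.
\end{fact}

The \emph{Toomer invariant} $e(A)$ is the largest $j$ such that $H(\m^j)\to H(A)$ is nonzero. For elliptic $A$, Poincar\'e duality shows that the fundamental class has a representative in $\m^{e(A)}$. Moreover $e(A)$ equals the category of $A$, by \cite{FHL}.

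\begin{fact}\label{fact:depth}
If $A$ is elliptic, then $e(A)\ge n$. If in addition $A$ is not anisotropic, then $e(A)\ge n+1$.
\end{fact}

Indeed, the depth theorem \cite{FHJLT}, \cite[\S35]{FHT} states that the depth of $UL$ is at most the category, and that in case of equality both are equal to the global dimension of $UL$. For finite dimensional $L$ the depth is $\dim L_{\mathrm{even}}=n$ \cite[\S36]{FHT}. Finite global dimension forces $\Ext_{UL}(\C,\C)=H(\Lambda V,d_2)$ to be finite dimensional.

\section{Levels and ghosts}\label{sec:modules}

Throughout this section $A$ is a minimal algebra.

\subsection{Finite modules}
A module $M$ is \emph{finite} if $h(M)<\infty$. It is \emph{trivial} if it is isomorphic in $\D(A)$ to a finite sum of shifts of $\C$.

\begin{definition}
We write $\lev M\le c$ if there are maps $0=M_c\to\dots\to M_1\to M_0=M$ in $\D(A)$ whose cones $G_0,\dots,G_{c-1}$ are trivial, where $G_i$ is the cone of $M_{i+1}\to M_i$. Such a tower is a \emph{flag with $c$ layers} if all $G_i$ are nonzero and $h(M)=\sum_i h(G_i)$.
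\end{definition}

By the octahedral axiom, the level is subadditive in exact triangles. It is unchanged by linear duality $M\mapsto M^*$.

For an integer $m$, choose a complement $W$ of $dM^{m-1}$ in $M^m$, and put $\tau^{\ge m}M=W\oplus M^{>m}$. Since $A^0=\C$, this is a dg submodule, and its cohomology is $H^{\ge m}(M)$.

\begin{lemma}\label{lem:finite}
Let $M$ and $M'$ be finite modules.
\begin{enumerate}
\item If $h(M)>0$, some map $M\to\C[-m]$ is surjective on cohomology. Hence $M$ has a flag, and $\lev M\le h(M)$.
\item If $H(M)$ is concentrated in two consecutive degrees, then $M$ is trivial.
\item If every degree of $H(M)$ exceeds every degree of $H(M')$, then $\Hom_{\D(A)}(M,M')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the lowest degree of $H(M)$. Then $\tau^{\ge m}M\simeq M$, and a linear retraction of $W$ onto its cocycles defines a module map $\tau^{\ge m}M\to H^m(M)[-m]$. This proves (1), and shows that a module with cohomology in one degree is trivial.

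In (2), the connecting map $H^m(M)[-m]\to H^{m+1}(M)[-m]$ is a scalar matrix by \eqref{eq:ext}. It vanishes on cohomology, so it is zero. By (1), statement (3) reduces to shifts of $\C$, where it is again \eqref{eq:ext}.
\end{proof}

\subsection{Ghosts}
A map $g$ in $\D(A)$ is a \emph{ghost} if $g\Lt_A\C$ is zero on cohomology. Equivalently, $g$ followed by any map to a trivial module is zero. Ghosts form an ideal. Since $A$ is commutative, the K\"unneth formula shows that $g\Lt_AM$ is a ghost whenever $g$ is.

\begin{lemma}[Ghost lemma]\label{lem:ghost}
If $\lev M\le c$, every composite of $c$ ghosts with target $M$ is zero.
\end{lemma}

\begin{proof}
The last ghost vanishes in $G_0$, so it lifts to $M_1$. Inductively, the composite of the last $i$ ghosts lifts to $M_i$, and $M_c=0$.
\end{proof}

The next lemma is the argument of Allday and Puppe, with Fact \ref{fact:domain} supplying the domain.

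\begin{lemma}\label{lem:domain}
Let $A$ be anisotropic and let $M$ be a finite module. If some composite of $m\ge1$ ghosts with target $M$ is nonzero, then $h(M)\ge2m$.
\end{lemma}

\begin{proof}
Choose a flag of $M$ with the least number $c$ of layers. Lemma \ref{lem:ghost} gives $c\ge m+1$. Consider the maps
\[
\delta_i\colon G_i\to M_{i+1}[1]\to G_{i+1}[1],\qquad 0\le i\le c-2.
\]
They satisfy $\delta_i[1]\circ\delta_{i-1}=0$. If $\delta_i=0$, the cone of $M_{i+2}\to M_i$ is $G_i\oplus G_{i+1}$, and omitting $M_{i+1}$ gives a shorter flag. So all the $\delta_i$ are nonzero.

Suppose that $h(G_i)=1$ with $0<i<c-1$. Then $\delta_{i-1}$ is a nonzero row and $\delta_i$ is a nonzero column, with entries in $\Ext_A(\C,\C)$. Their composite is nonzero by Fact \ref{fact:domain}, a contradiction. Therefore $h(M)\ge2+2(c-2)\ge2m$.
\end{proof}

\subsection{Word length}

\begin{lemma}\label{lem:word}
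Let $j\ge0$.
\begin{enumerate}
\item The inclusion $\m^{j+1}\to\m^j$ is a ghost.
\item Let $B$ be a base with fibre $F$. Every class of $H(F)$ represented in word length at least $j$ lies in the image of $H(\C\Lt_B\m^j)\to H(\C\Lt_BA)=H(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\Lambda V'$, and let $K=(B\otimes\Lambda\overline V{}',D)$ be its acyclic closure, that is, the minimal model of the path fibration. It is a semifree resolution of $\C$ over $B$. Here $|\bar v|=|v|-1$, and $D\bar v-v$ is a decomposable element of the ideal generated by $V'$.

Put $E=A\otimes_BK$ and $E_j=\m^jE$. Then $E_j$ represents $\C\Lt_B\m^j$, and $DE_j\subset E_{j+1}$. Let $J$ be the kernel of the projection $E\to F$. We claim that every cocycle in $J\cap E_{j+1}$ is the boundary of an element of $J\cap E_j$.

Let $D_1$ be the component of $D$ that raises word length in $V$ by exactly one. Let $D_0$ be the derivation with $D_0\bar v=v$ and $D_0V=0$. The complex $(J,D_0)$ is acyclic. The operator $D_0$ preserves total word length in $V\oplus\overline V{}'$, while $D_1-D_0$ raises it. As $E$ is finite dimensional in each degree, $(J,D_1)$ is acyclic too.

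Now take a cocycle in $J\cap E_{j+1}$. Its component of lowest word length in $V$ is $D_1w$ for some $w\in J\cap E_j$. Subtract $Dw$ and repeat. The process stops for degree reasons, and the claim follows.

Taking $B=A$ gives (1). For (2), lift a cocycle of word length at least $j$ to $z\in E_j$. Then $Dz\in J\cap E_{j+1}$, so $Dz=Dw$ with $w\in J\cap E_j$. The cocycle $z-w$ is the required lift.
\end{proof}

For elliptic $A$, the map $\m^{e(A)}\to A$ is therefore a nonzero composite of $e(A)$ ghosts. We recover the classical bound
\begin{equation}\label{eq:level}
e(A)+1\le\lev A\le h(A).
\end{equation}

\section{The lower bounds}\label{sec:bounds}

Let $A$ be elliptic. Choose a graded projection of $V$ onto $\Sigma=\bigoplus_{i<N/2}\Sigma^i$, and define
\[
I=\ker(\m\to\m/\m^2=V\to\Sigma).
\]
This is a dg ideal, and $H(I)\to H(A)$ is injective. The quotient $A/I$ is an extension of $\C$ by the trivial module $\Sigma$, so
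\begin{equation}\label{eq:I}
h(A/I)=1+s,\qquad\lev(A/I)\le2.
\end{equation}

\subsection{The bound from Poincar\'e duality}

\begin{prop}\label{prop:duality}
Let $M\subset A$ be a dg ideal such that $H(M)\to H(A)$ is injective. Suppose that $C=A/M$ has cohomology only in degrees less than $N/2$. Then
\[
h\ge e+1+2\bigl(h(C)-\lev C\bigr).
\]
\end{prop}

\begin{proof}
Poincar\'e duality gives an isomorphism $A\simeq A^*[-N]$ in $\D(A)$. Dualizing $A\to C$, we obtain a map $C^*[-N]\to A$ that is injective on cohomology. Its source has cohomology in degrees greater than $N/2$. By Lemma \ref{lem:finite}(3), its composite with $A\to C$ is zero, so it lifts to $M$.

The lift is still injective on cohomology, so its cone $M'$ satisfies $h(M')=h-2h(C)$. Thus $A$ is an iterated extension of $C$, $M'$ and $C^*[-N]$. By \eqref{eq:level} and Lemma \ref{lem:finite}(1),
\[
e+1\le\lev A\le2\lev C+h-2h(C).\qedhere
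\]
\end{proof}

\begin{theorem}\label{thm:duality}
One has $h\ge e+2s-1$. More generally, suppose that $i\ge1$ and $i+1<N/2$, and let $t$ be the dimension of the kernel of $H^i(A)\oplus H^{i+1}(A)\to V$. Then $h\ge e+2s+2t-3$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:duality} for $M=I$, together with \eqref{eq:I}.

For the second, put $I'=\tau^{\ge i}I$ and $M=\tau^{\ge i+2}I'$. Then $A/M$ has a filtration with quotients $A/I$, $I/I'$ and $I'/M$, and the dimensions of their cohomologies add up. The last quotient has cohomology of dimension $t$, and is trivial by Lemma \ref{lem:finite}(2). Also $\lev(I/I')\le h(I/I')$. Hence $h(A/M)-\lev(A/M)\ge(s-1)+(t-1)$, and the proposition applies again.
\end{proof}

The first bound is an equality for $S^2\times S^2\times S^2$.

\subsection{The bound from an anisotropic base}

\begin{theorem}\label{thm:fibration}
Let $B=\Lambda V'\neq\C$ be an anisotropic base of $A$ with fibre $F$, and put $n'=\dim (V')^{\mathrm{odd}}$. Then $h\ge e(F)+2n'$. If $e(F)\ge2$, then $h\ge e(F)+2n'+s-1$.
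\end{theorem}

\begin{proof}
Put $j=e(F)$. Let $\n$ be the augmentation ideal of $B$, and let $N_F$ be the formal dimension of $F$.

\emph{Step 1: an ideal carrying the fundamental class of $B$.} The algebra $(\Lambda V',d_2)$ is elliptic, and its cohomology is graded by word length. Let its fundamental class have degree $N'$ and word length $\lambda$. By Poincar\'e duality, all the remaining cohomology has word length less than $\lambda$ and degree at most $N'-2$. Fact \ref{fact:depth} gives $\lambda\ge n'$.

Choose a graded complement $W$ of $d_2(\Lambda^{\lambda-1}V')$ in $\Lambda^\lambda V'$. Then $S=W\oplus\n^{\lambda+1}$ is a dg ideal of $B$ contained in $\n^{n'}$. For the differential $d_2$, the cohomology of $S$ is one dimensional in degree $N'$, and that of $B/S$ lies in degrees at most $N'-2$. The word length spectral sequence gives the same two statements for $d$. In particular $S\simeq\C[-N']$ in $\D(B)$.

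\emph{Step 2: a nonzero map.} Consider
\begin{equation}\label{eq:composite}
S\Lt_B\m^j\longrightarrow S\Lt_BA\longrightarrow A.
\end{equation}
The middle term has cohomology $H(F)[-N']$. By Lemma \ref{lem:word}(2), the first map hits its top class, which has degree $N'+N_F$. The cone of the second map is $(B/S)\Lt_BA$, whose cohomology lies in degrees at most $N'+N_F-2$. So the second map is injective on cohomology in degree $N'+N_F$. Hence \eqref{eq:composite} is nonzero, and so is the inclusion $\m^j\to A$.

\emph{Step 3: counting.} Suppose that $\m^j\to A$ factors in $\D(A)$ through a finite module $M$. By naturality, \eqref{eq:composite} factors through $S\Lt_BM\to M$. This map factors in turn through $\n^{n'}\Lt_BM\to M$, which is a composite of $n'$ ghosts in $\D(B)$ by Lemma \ref{lem:word}(1). Applying Lemma \ref{lem:domain} over $B$, we get
\begin{equation}\label{eq:top}
h(M)\ge2n'.
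\end{equation}

It remains to find a small $M$. Suppose that $i<j$ and that $\m^i\to A$ factors through a finite module $M_i$. Then $h(M_i)>0$ by Step 2. Choose a map from $M_i$ to a shift of $\C$ that is surjective on cohomology, and let $M_{i+1}$ be its homotopy fibre. Since $\m^{i+1}\to\m^i$ is a ghost, $\m^{i+1}\to A$ factors through $M_{i+1}$. Moreover $h(M_{i+1})=h(M_i)-1$.

Starting from $M_0=A$, we reach $h(M_j)=h-j$. If $j\ge2$ we may instead start from $M_2=I$, since $\m^2\subset I$. This gives $h(M_j)=h-(1+s)-(j-2)$. Both assertions now follow from \eqref{eq:top}.
\end{proof}

\section{The Hilali conjecture}\label{sec:hilali}

\subsection{Constraints on a counterexample}
By a \emph{counterexample} we mean an elliptic minimal algebra with $h\le n+q-1$.

\begin{prop}\label{prop:counter}
A counterexample has the following properties.
\begin{enumerate}
\item $p\ge1$ and $e\ge n+1$.
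\item $q\ge2s+1$. More generally, $q\ge2s+2t-1$ for $t$ as in Theorem \ref{thm:duality}.
\item $q\ge s+n'+1$ for every anisotropic base $B\ne\C$ with $n'$ odd generators.
\item $s\ge2$, and hence $q\ge5$.
\end{enumerate}
\end{prop}

\begin{proof}
We saw after Fact \ref{fact:elliptic} that $p=0$ implies $h\ge n+q$. If $A$ were anisotropic, Theorem \ref{thm:fibration} with $B=A$ would give $h\ge2n\ge n+q$. So $A$ is not anisotropic, and (1) follows from Fact \ref{fact:depth}. Then (2) follows from Theorem \ref{thm:duality}.

In (3) the fibre is not anisotropic, because $A$ is not. It therefore has an even generator, hence an odd one, and $e(F)\ge n-n'+1\ge2$. Theorem \ref{thm:fibration} gives $h\ge n+n'+s$, which proves (3).

For (4), note that \eqref{eq:level} and (1) give $q\ge3$. By \eqref{eq:N1}, at most one even generator has degree at least $N/2$. So at least two have degree less than $N/2$. List all the generators as $w_1,w_2,\dots$ in nondecreasing order of degree. Then $dw_1=0$ and $|w_2|<N/2$, so we are done if $dw_2=0$.

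Otherwise $w_1$ is even, $w_2$ is odd, and $dw_2$ is a nonzero multiple of a power of $w_1$. In this case $|w_3|<N/2$. The cohomology of $\Lambda(w_1,w_2)$ vanishes in degrees greater than $|w_2|$, so $dw_3=d\beta$ for some $\beta\in\Lambda(w_1,w_2)$. The cocycles $w_1$ and $w_3-\beta$ show that $s\ge2$.
\end{proof}

\begin{theorem}\label{thm:criteria}
The inequality $h\ge n+q$ holds in cases \textup{(1)--(4)} of Theorem \ref{C}.
\end{theorem}

\begin{proof}
The first three cases are excluded for a counterexample by Proposition \ref{prop:counter}. Suppose that a counterexample has $V=V^{\ge r}$. Since $q\ge5$ and $p\ge1$, \eqref{eq:N1} gives $N\ge6r$. Generators of degree at most $2r-2$ are cocycles and have degree less than $N/2$. So at most $s$ even generators have degree less than $2r$. As $q\ge2s+1$ and $s\ge2$, \eqref{eq:N1} now gives $N\ge sr+2r(s+1)+r\ge9r$.
\end{proof}

\begin{remark}\label{rem:known}
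If all even generators of a counterexample were cocycles, we would have $s\ge q-1$. This is incompatible with $q\ge2s+1\ge5$. We thus recover the conjecture for pure, hyperelliptic and two-stage algebras.
\end{remark}

\begin{remark}
The method stops short of the full conjecture at Lemma \ref{lem:domain}. When $L$ has a nonzero odd element of square zero, $UL$ has zero divisors, and we cannot bound the number of layers of rank one in a shortest flag.
\end{remark}

\subsection{Formal dimension at most thirty}

\begin{theorem}\label{thm:thirty}
Every counterexample has $N\ge31$.
\end{theorem}

\begin{proof}
Put $a=v_2$. By \eqref{eq:N1} we have $N\ge13$, so $a+s_3+\dots+s_6\le s$. The same estimate gives
\begin{equation}\label{eq:coarse}
N\ge4q-2a+3p,\qquad N\ge6q-4a-2v_4+3p.
\end{equation}
Since $q\ge2s+1$, the first inequality yields $N\ge6s+7$. Hence $N\ge19$, and we may assume that $s\in\{2,3\}$.

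Let $k$ be the dimension of the space of quadrics $dV^3\subset\Lambda^2V^2$, and let $\ell$ be the dimension of its space of linear syzygies. Then $H^5(\Lambda V^{\le3})$ has dimension $as_3+\ell$. By \eqref{eq:whitehead},
\begin{equation}\label{eq:v4}
v_4\le s_4+as_3+\ell.
\end{equation}
If $a\le1$, then $\ell=0$. If $a=2$, then $\ell\le2$, with equality only for $k=3$.

\smallskip
\emph{Case 1: $a=3$.} Here $s=3$ and $q\ge7$. If $k\le4$, the products of classes of degree $2$ span a space of dimension at least $2$, and Proposition \ref{prop:counter}(2) gives $q\ge9$. If $k\ge5$ and the quadrics generate an ideal of height $3$, then $\Lambda V^{\le3}$ is an anisotropic base, and Proposition \ref{prop:counter}(3) gives $q\ge9$. In both situations $N\ge33$ by \eqref{eq:coarse}. If $k\ge5$ and the height is at most $2$, then $p\ge3$ by \eqref{eq:krull}, so $N\ge28-6+9=31$.

\smallskip
\emph{Case 2: $a\le2$ and $q\ge7$.} By \eqref{eq:coarse}, $N\ge34-2v_4+3p$. This suffices if $v_4\le3$. Otherwise \eqref{eq:v4} forces $a=2$, $s_3=1$, $k=3$ and $v_4=4$. Then $v_3=4$, so $p\ge2$ by \eqref{eq:krull}, and $N\ge32$.

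\smallskip
In the remaining cases $s=2$ and $q\in\{5,6\}$.

\smallskip
\emph{Case 3: $a=0$.} Generators of degrees $3$ and $4$ are cocycles, so $v_3+v_4+s_6\le2$. By \eqref{eq:whitehead}, $v_6\le s_6+v_3v_4$. These inequalities imply $v_4+v_6\le2$. At least three even generators therefore have degree at least $8$, and \eqref{eq:N1} gives $N\ge8+24+3=35$.

\smallskip
\emph{Case 4: $a=1$.} Let $x$ span $V^2$. We have $v_3\le1+s_3\le2$ and $v_4\le s_3+s_4\le1$. The degrees of the other even generators thus add up to at least $22$. By \eqref{eq:N2} we may assume that $3v_3+5v_5\le9$. Then $v_3+v_5\le2$.

Suppose that $v_4=0$. The degree $7$ part of $\Lambda V^{\le5}$ is $x^2V^3\oplus xV^5$, so $v_6\le s_6+2\le3$. Hence $N\ge2+18+8+3=31$.

Suppose that $v_4=1$, and let $z$ span $V^4$. Then $s_3+s_4=1$ and $s_5=s_6=0$, and \eqref{eq:whitehead} gives $H^5(A)=0$. A cocycle of degree $7$ in $\Lambda V^{\le5}$ has the form $x\beta+zu$, with $|\beta|=5$ and $u\in V^3$. If $u=0$, then $\beta$ is a cocycle, so $x\beta$ is exact in $\Lambda V^{\le5}$.

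The possible values of $u$ span a space of dimension at most one. This is clear if $v_3\le1$. If $v_3=2$, then $v_5=0$, so nothing can cancel the term $z\,du$, and $u$ lies in the one dimensional space of cocycles in $V^3$. It follows that $v_6\le\dim H^7(\Lambda V^{\le5})\le1$. Hence $N\ge2+4+6+16+3=31$.

\smallskip
\emph{Case 5: $a=2$.} This is Lemma \ref{lem:last}.
\end{proof}

\appendix
\section{Two generators in degree two}\label{app}

\begin{lemma}\label{lem:last}
A counterexample with $v_2=s=2$ and $q\in\{5,6\}$ has $N\ge31$.
\end{lemma}

\begin{proof}
Write $b_i=\dim H^i(A)$. We know that $N\ge19$, and that $\Sigma^i=0$ for $2<i<N/2$. Since $q\le6$, Proposition \ref{prop:counter}(2) gives
\begin{equation}\label{eq:thin}
b_i+b_{i+1}\le1\qquad(3\le i\le8).
\end{equation}
The differential embeds $V^3$ in the three dimensional space of quadrics, and $b_4=3-v_3$. So $v_3\ge2$, which leaves three possibilities.

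\smallskip
\emph{Two coprime quadrics.} The cohomology of $\Lambda V^{\le3}$ vanishes above degree $4$. The next generator has degree less than $N/2$, because at least four even generators do. By \eqref{eq:whitehead} it lies in $\Sigma$, which contradicts $s=2$.

\smallskip
\emph{Three quadrics.} The base $\Lambda V^{\le3}$ is anisotropic with $n'=3$, so $q=6$ by Proposition \ref{prop:counter}(3). There are two linear syzygies, so $b_5=2-v_4$ and $v_4\in\{1,2\}$.

The differential maps the space $V^2V^4\oplus\Lambda^2V^3$, of dimension $2v_4+3$, into the kernel of the surjection $\Lambda^2V^2\otimes V^3\to\Lambda^4V^2$. This kernel has dimension $9-5=4$. Nonzero quadratic cocycles of degree $6$ are not exact in $\Lambda V^{\le4}$, so \eqref{eq:whitehead} gives $b_6\ge2v_4-1-v_5$. Now $b_5+b_6\le1$ implies $v_5\ge v_4\ge1$. By \eqref{eq:N2}, $N\ge20-2+9+5=32$.

\smallskip
\emph{Two quadrics with a common factor.} Choose bases $x,y$ of $V^2$ and $u_1,u_2$ of $V^3$ with $du_1=x^2$ and $du_2=xy$. Here $b_4=1$, so $b_5=0$. Thus $V^4$ is spanned by one generator $z$, with
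\[
dz=yu_1-xu_2.
\]
Since $d(u_1u_2)=-x\,dz$, the classes of $y^3$ and $c=xz+u_1u_2$ form a basis of $H^6(\Lambda V^{\le4})$. Hence $b_6=2-v_5$, and $v_5\ge1$ by \eqref{eq:thin}. If $q=6$, then \eqref{eq:N2} gives $N\ge22-2+6+5=31$.

Suppose that $q=5$. Theorem \ref{thm:duality} gives $h\ge e+3\ge n+4$, so $h=n+4$. Since $h$ is even, $p=n-5$ is odd. If $p\ge3$, then \eqref{eq:N1} gives $N\ge20+3+3+5=31$.

It remains to exclude $p=1$, for which $h=10$. The pure parts attached to $V^3$ and $V^5$ lie in the ideal $(x,y)$, so $v_5=1$ by \eqref{eq:krull}. Then $b_0+b_2+b_4+b_6=5$, and Poincar\'e duality forces $b_7=b_8=0$.

Choose the generator $w$ of degree $5$ so that $dw=\alpha y^3+\beta c$, with $\alpha,\beta\in\C$. Since $d(u_1z)=xc$, the element
\[
\zeta=xw-\beta u_1z-\alpha y^2u_2
\]
is a cocycle of degree $7$. So $\zeta=dz'$ for some $z'$. The element $z'$ is indecomposable, because $\zeta$ has a nonzero quadratic part, and we take it as a generator. Direct differentiation shows that
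\[
xz'-u_1w-\alpha y^2z\qquad\text{and}\qquad yz'-u_2w+\tfrac{\beta}{2}z^2
\]
are cocycles of degree $8$. Both are exact, and their quadratic parts are linearly independent. Therefore $v_7\ge2$.

We have found at least five odd generators of degree at most $7$. The pure parts of their differentials lie in the ideal $(x,y,z)$, which has height $3$. By \eqref{eq:krull}, $p\ge2$, a contradiction.
\end{proof}

\end{document}
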